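\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}

\title[Sharp supremum bounds for Kuksin measures]{On Sharp Supremum Bounds for Inviscid Limits of the Stochastic Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Kuksin measures, the inviscid limits of invariant measures for the 2D stochastic Navier-Stokes equations with noise of size $\sqrt\nu$. Glatt-Holtz, \v Sver\'ak and Vicol proved for smooth noise that $\|\om\|_{L^\infty}$ has finite mean under these measures, and conjectured that the vorticity $\om$ is continuous. We show that $\|\om\|_{L^\infty}$ has Gaussian tails whenever the noise lies in a small Lebesgue space, logarithmically close to $L^2$. For bounded noise, the decreasing rearrangement of $\om$ is H\"older continuous of every order below $1/2$. Our estimates are uniform over all divergence-free drifts. In that generality the tail, the noise class and the threshold $1/2$ are optimal, and continuity of $\om$ itself is false. The conjecture for the Navier-Stokes drift remains open.
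\end{abstract}

\maketitle

\section{Introduction}

Let $\TT=\mathbb R^2/\Lambda$ be a flat torus, scaled to have area one. We consider the randomly forced Navier-Stokes equations in vorticity form,
\begin{equation}\label{NS}
d\om+(u\cdot\nabla\om-\nu\Delta\om)\,dt=\sqrt\nu\,\sigma\,dW=\sqrt\nu\sum_k\sigma_k\,dW^k,\qquad u=\nabla^\perp\Delta^{-1}\om,
\end{equation}
in the space $H^0$ of mean-zero functions in $L^2(\TT)$. The $W^k$ are independent Brownian motions and $\sigma_k\in H^0$. We write $\|\cdot\|_p$ for the $L^p$ norm, put $|\sigma|=(\sum_k\sigma_k^2)^{1/2}$ and $\|\sigma\|_p=\|\,|\sigma|\,\|_p$, and always assume $0<\|\sigma\|_2<\infty$. The constants $c,C>0$ depend only on the torus unless indicated otherwise.

\subsection{Kuksin measures}
For each $\nu>0$ equation \eqref{NS} has an invariant measure $\mu_\nu$, and
$\int\|\nabla\om\|_2^2\,d\mu_\nu=\frac12\|\sigma\|_2^2$.
Such measures therefore have weak limit points $\mu_0$ on $H^0$ as $\nu\to0$. These are the \emph{Kuksin measures}. They were introduced in \cite{K04}, where they are shown to be invariant for the Euler equations; see also \cite{KS12}. For spatially homogeneous noise, the balance relations of \cite{KP05} give exponential moments of the vorticity at a fixed point \cite{K06}.

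Glatt-Holtz, \v Sver\'ak and Vicol \cite{GSV} proved by Moser iteration that, for sufficiently smooth noise,
\begin{equation}\label{GSV}
\int\|\om\|_\infty\,d\mu_0<\infty .
\end{equation}
This places $\mu_0$ in the Yudovich class. They also conjectured that $\mu_0$ is carried by continuous vorticities. To our knowledge, \eqref{GSV} is still the best supremum bound for these measures. Finer information is available for modified models: passive scalars with a fixed drift \cite{BCG}, hyperviscous equations \cite{L}, and Galerkin approximations \cite{SW}.

\subsection{Main results on Kuksin measures}
The decreasing rearrangement of a real function $f$ on $\TT$ is
$f^*(a)=\inf\{\ell:|\{f>\ell\}|\le a\}$, $0<a<1$.
We do not take absolute values in this definition. For a nonincreasing $g\ge0$ on $(0,1)$ let
\[
[g]=\int_0^1\Big(\int_0^ag^2\Big)^{1/2}\frac{da}{a\sqrt{\log(e/a)}},\qquad\text{and set}\quad[\sigma]=\big[\,|\sigma|^*\big].
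\]
This is a norm of the small Lebesgue space $L^{(2}$, see \cite{FK}. It is finite if $|\sigma|\in L^p$ for some $p>2$, and more generally if $|\sigma|\in L^2(\log L)^\gamma$ for some $\gamma>1$.

\begin{theorem}[{\bf Gaussian tails in $L^\infty$}]\label{thm:A}
Assume $[\sigma]<\infty$. Let $\mu$ be an invariant measure of \eqref{NS} with any $\nu>0$, or a Kuksin measure. Then
\begin{equation}\label{A}
\int\exp\Big(\frac{\|\om\|_\infty^2}{C[\sigma]^2}\Big)\,d\mu(\om)\le2 .
\end{equation}
\end{theorem}

The Gaussian rate cannot be improved. If $\sigma$ is a single Fourier mode, then the law of a suitable Gaussian multiple of $\sigma$ is invariant for every $\nu$. For noise which is diagonal in the trigonometric basis we have $[\sigma]\le C\|\sigma\|_\infty\le C\|\sigma\|_2$. In that case the only hypothesis is that the enstrophy input is finite.

\begin{theorem}[{\bf Continuity up to rearrangement}]\label{thm:B}
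Assume $\|\sigma\|_\infty<\infty$, and let $\mu$ be as above. For every $0<\alpha<1/2$,
\begin{equation}\label{B}
\int\|\om^*\|_{C^\alpha[0,1]}\,d\mu(\om)\le C_\alpha\|\sigma\|_\infty .
\end{equation}
If $\mu_{\nu_j}\rightharpoonup\mu_0$, then the laws of $\om^*$ converge weakly on $C[0,1]$. In particular, the law and all the moments of $\|\om\|_\infty$ converge.
\end{theorem}

Since $\|\om\|_\infty=\|\om^*\|_{C[0,1]}$, this is a second strengthening of \eqref{GSV}. It shows that $\mu_0$-almost every vorticity is equimeasurable with a H\"older continuous one, and that no part of the maximum is lost to thin spikes in the inviscid limit. Neither fact follows from bounds in $H^1\cap L^\infty$, as profiles such as $1/\log(1/|x|)$ and concentrating logarithmic peaks show.

\subsection{Drift-independent estimates for SPDE and their limitations}
On the time scale $1/\nu$, equation \eqref{NS} takes the form
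\begin{equation}\label{DD}
d\om+(b\cdot\nabla\om-\Delta\om)\,dt=\sigma\,dW,\qquad\nabla\cdot b=0,
\end{equation}
with $b=u/\nu$. Following \cite{GSV}, we regard $b$ as an arbitrary adapted drift and look for estimates that do not depend on it. Let $\MM(\sigma)$ be the set of one-time laws of stationary $H^0$-valued solutions of \eqref{DD}, over all such drifts (see Section~\ref{sec:setting}). Let $\overline\MM(\sigma)$ be its weak closure. We prove \eqref{A} and \eqref{B} for every $\mu\in\overline\MM(\sigma)$, and in this generality they are sharp.

\begin{theorem}[{\bf Optimality}]\label{thm:C}
\leavevmode
\begin{itemize}
\item[(i)] For every nonincreasing $g\ge0$ in $L^2(0,1)$ there is a one-component noise with $|\sigma|^*\le g$ and
$\sup_{\mu\in\MM(\sigma)}\int\|\om\|_\infty\,d\mu\ge c[g]$. The right side may be infinite.
\item[(ii)] For every $\sigma\neq0$ and $\alpha>1/2$ we have $\sup_{\mu\in\MM(\sigma)}\int\|\om^*\|_{C^\alpha[0,1]}\,d\mu=\infty$.
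\item[(iii)] For every $\sigma\ne0$ there is a Gaussian measure in $\overline\MM(\sigma)$ under which, almost surely, $\om$ is nonconstant and has the same essential range on every disc. In particular, $\om$ is nowhere continuous.
\end{itemize}
\end{theorem}

Thus $[\sigma]<\infty$ is the weakest condition on the size distribution of the noise that gives a drift-independent form of \eqref{GSV}. For instance, $L^2\log L$ is not enough. Part (iii) shows that the drift-independent modulus of continuity for the steady deterministic problem \cite[Theorem 5.1]{GSV} has no counterpart for statistically steady solutions. It is related to the deterministic loss of continuity found in \cite{SVZ}. The drifts in Theorem~\ref{thm:C} do not obey the Biot-Savart law. We therefore neither prove nor disprove the conjecture of \cite{GSV}, and we do not claim that $[\sigma]<\infty$ is necessary for \eqref{NS} itself.

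Supremum bounds for parabolic SPDE are usually obtained by Moser or De Giorgi iteration \cite{DMS,DG,HWW}. For example, \cite{DG} gives all polynomial moments for bounded data and noise in $L^p$, $p>2$, with constants that depend on the size of the drift. We instead split the noise according to its age and use Nash's smoothing estimate \cite{N}. At the critical exponent, adding the contributions of $L$ dyadic time scales gives a bound of order $L$. The main step is to improve this to $\sqrt L$, with Gaussian tails. We do so by an induction on scales in the spirit of the John-Nirenberg inequality. Theorem~\ref{thm:B} rests on a balance relation localized near a level which moves with the solution.

\smallskip
{\bf Organization of the Paper.} Section~\ref{sec:setting} fixes the setting and collects linear estimates. Theorem~\ref{thm:A} is proved in Section~\ref{sec:tails} and Theorem~\ref{thm:B} in Section~\ref{sec:holder}. Section~\ref{sec:sharp} constructs the drifts needed for Theorem~\ref{thm:C}.

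\section{Some results regarding drift-diffusion equations}\label{sec:setting}

\subsection{Mathematical setting}
A drift $b$ is \emph{admissible} if it is progressively measurable, divergence free, and almost surely in $L^2_{loc}([0,\infty);L^\infty)$. The stochastic basis is arbitrary. Solutions of \eqref{DD} are adapted processes with paths in $C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1)$. They exist and are unique, since subtracting the stochastic heat convolution leaves a linear parabolic equation with a source in $L^2_{loc}H^{-1}$. In this linear theory the $\sigma_k$ need not have mean zero.

The set $\MM(\sigma)$ is defined using admissible drifts. Solutions of \eqref{NS} have $u\in L^2_{loc}H^2\subset L^2_{loc}L^\infty$, see \cite{KS12}. Hence $\mu_\nu\in\MM(\sigma)$ and $\mu_0\in\overline\MM(\sigma)$.

Let $S(t,s)$ be the pathwise propagator of $\partial_t+b\cdot\nabla-\Delta$, and let $z_s$ solve \eqref{DD} with $z_s(s)=0$. Every solution satisfies
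\begin{equation}\label{split}
\om(t)=S(t,s)\om(s)+z_s(t),\qquad s\le t .
\end{equation}
The operators $S(t,s)$ are contractions on every $L^r$. The energy inequality and Nash's argument \cite{N} do not see a divergence-free drift, and they give
\begin{equation}\label{nash}
\begin{aligned}
\|S(t,s)f\|_2&\le e^{-c(t-s)}\|f\|_2&&(f\in H^0),\\
\|S(t,s)f\|_\infty&\le\big(C/(t-s)\big)^{1/r}\|f\|_r&&(0<t-s\le1,\ 1\le r\le\infty).
\end{aligned}
\end{equation}
If $\Phi\in C^2(\mathbb R)$ has bounded second derivative, It\^o's formula \cite{Kr} reads
\begin{equation}\label{ito}
d\int\Phi(\om)\,dx=\int\Phi''(\om)\Big(\frac12|\sigma|^2-|\nabla\om|^2\Big)dx\,dt+\sum_k\langle\Phi'(\om),\sigma_k\rangle\,dW^k .
\end{equation}

For a random variable $X\geq0$ put $\|X\|_G=\sup_{p\ge1}p^{-1/2}(\E X^p)^{1/p}$. We use two standard facts. If $\|X\|_G\le B$, then $\E\exp(X^2/(CB^2))\le2$. If $\E e^{\theta X}\le6e^{B^2\theta^2}$ for all $\theta>0$, then $\|X\|_G\le CB$.

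\subsection{Moment bounds}
\begin{lemma}\label{lem:mom}
For every admissible drift, every $t\geq0$ and every integer $m\ge1$,
\begin{gather}
\E\|z_0(t)\|_2^2+2\int_0^t\E\|\nabla z_0\|_2^2\,ds=t\|\sigma\|_2^2,\label{energy}\\
\E\|z_0(t)\|_2^{2m}\le(2m-1)!!\,(t\|\sigma\|_2^2)^m,\qquad
\E\|z_0(t)\|_{2m}^{2m}\le(2m-1)!!\,(t\|\sigma\|_\infty^2)^m.\label{mom}
\end{gather}
A stationary $H^0$-valued solution satisfies $\big\|\,\|\om(0)\|_2\big\|_G\le C\|\sigma\|_2$ and $\E\|\nabla\om(0)\|_2^2=\frac12\|\sigma\|_2^2$.
\end{lemma}

\begin{proof}
Identity \eqref{energy} is \eqref{ito} with $\Phi(x)=x^2$. For $X=\|z_0\|_2^2$, the drift of $X^m$ is at most $m(2m-1)\|\sigma\|_2^2X^{m-1}$. Localization and induction give the first bound in \eqref{mom}.

For the second, use \eqref{ito} with $\Phi''(x)=2m(2m-1)\min(|x|,n)^{2m-2}$ and $\Phi(0)=\Phi'(0)=0$, and let $n\to\infty$. This gives
\[
\E\int z_0(t)^{2m}dx\le m(2m-1)\|\sigma\|_\infty^2\int_0^t\E\int z_0(s)^{2m-2}dx\,ds,
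\]
and we conclude by induction.

For a stationary solution write $\om(n)=S(n,0)\om(0)+\sum_{j<n}S(n,j+1)z_j(j+1)$. The first term tends to zero. By \eqref{nash} and \eqref{mom}, the $L^2$ norm of the sum has $G$-norm at most $C\|\sigma\|_2$. This proves the bound on $\|\om(0)\|_2$. The last identity then follows from \eqref{ito}.
\end{proof}

\subsection{Rearrangements}
For $0<a\le1$ we use the norms
\[
N_a(f)=\frac1a\int_0^a|f|^*=\inf\big\{\|f_1\|_\infty+a^{-1}\|f_2\|_1:\ f=f_1+f_2\big\}.
\]
They satisfy $N_a(f)\le\|f\|_\infty$ and $N_a(f)\le a^{-1/2}\|f\|_2$. By \eqref{nash} there is an integer $C_0\geq1$ such that
\begin{equation}\label{smooth}
\|S(t,s)f\|_\infty\le C_0N_\rho(f)\qquad\text{whenever }\rho/2\le t-s\le\rho\le1 .
\end{equation}
We also have the following inequality of Brezis-Gallou\"et type:
\begin{equation}\label{BG}
N_a(f)^2\le C\tau^{-1}\|f\|_2^2+C\big(1+\log(\tau/a)\big)\|\nabla f\|_2^2,\qquad0<a\le\tau\le1 .
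\end{equation}
To see it, split the Fourier series of $f$ at the frequencies $\tau^{-1/2}$ and $a^{-1/2}$. Bound the first two pieces in $L^\infty$ by Cauchy-Schwarz, and the last one by $a^{-1/2}$ times its $L^2$ norm.

Finally, let $a_n=e^{1-2^n}$, so that $\log(e/a_n)=2^n$. For $g\geq0$ nonincreasing, let $Q_n=\int_0^{a_n}g^2$ and $q_n=Q_n-Q_{n+1}$. Then
\begin{equation}\label{disc}
[g]\asymp\sum_{n\ge0}2^{n/2}Q_n^{1/2}\asymp\sum_{n\ge1}2^{n/2}q_n^{1/2}.
\end{equation}
Indeed, the weight in the definition of $[g]$ has integral $c2^{n/2}$ over $(a_{n+1},a_n)$. Moreover $q_n^{1/2}\le Q_n^{1/2}\le\sum_{m\ge n}q_m^{1/2}$, and $q_0\le Cq_1$ by monotonicity. In particular $\|\sigma\|_2\le C[\sigma]$.

\section{Gaussian tails in $L^\infty$ and related estimates}\label{sec:tails}

We write $\|\cdot\|_{\bar G}$ for the $G$-norm on the probability space $(0,1)\times\Omega$. The average over time in the next statement is what allows us to use the dissipation in \eqref{energy}.

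\begin{theorem}[{\bf Critical regularization}]\label{thm:reg}
For every admissible drift, $\big\|\,\|z_0\|_\infty\big\|_{\bar G}\le C[\sigma]$.
\end{theorem}

We first deduce Theorem~\ref{thm:A} from this estimate.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\om$ be a stationary solution with law $\mu\in\MM(\sigma)$. By \eqref{split} and \eqref{nash},
\[
\|\om(t)\|_\infty\le C\|\om(0)\|_2+\|z_0(t)\|_\infty,\qquad1/2<t<1 .
\]
On $(1/2,1)\times\Omega$, with normalized measure, $\om$ has law $\mu$. The right side has $G$-norm at most $C[\sigma]$, by Lemma~\ref{lem:mom} and Theorem~\ref{thm:reg}. This gives \eqref{A}. The integrand in \eqref{A} is lower semicontinuous on $H^0$, so the bound extends to $\overline\MM(\sigma)$.
\end{proof}

Theorem~\ref{thm:reg} follows from two lemmas, one for bounded noise and one for square-integrable noise.

\begin{lemma}[{\bf Short times}]\label{lem:short}
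For $0<t\le1$ we have $\big\|\,\|z_0(t)\|_\infty\big\|_G\le C\|\sigma\|_\infty\sqrt{t\log(e/t)}$.
\end{lemma}

\begin{proof}
Let $t_j=t-2^{-j}t$ and $\tau_j=t_{j+1}-t_j=t-t_{j+1}$. By \eqref{split} and \eqref{energy},
\[
z_0(t)=\sum_{j\ge0}S(t,t_{j+1})z_{t_j}(t_{j+1})\qquad\text{in }L^2(\Omega;L^2).
\]
Given $p\ge1$, let $r_j$ be the least even integer with $r_j\ge p+\log(1/\tau_j)$. Apply \eqref{nash} pathwise and then \eqref{mom}. The supremum norm of the $j$-th term is bounded in $L^p(\Omega)$ by
\[
(C/\tau_j)^{1/r_j}\sqrt{r_j\tau_j}\,\|\sigma\|_\infty\le C\|\sigma\|_\infty\sqrt{p\,\tau_j\log(e/\tau_j)} .
\]
Summing over $j$ proves the lemma.
\end{proof}

\begin{lemma}[{\bf Square-integrable noise}]\label{lem:crit}
For $0<a\le1$ we have $\|N_a(z_0)\|_{\bar G}\le C\|\sigma\|_2\sqrt{\log(e/a)}$.
\end{lemma}

\begin{proof}
By linearity we may assume $\|\sigma\|_2=1$. For $\theta>0$ and $0<a\le\tau\le1$ define
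\[
\Psi_\theta(\tau,a)=\sup\frac1\tau\int_0^\tau\E\,e^{\theta N_a(z_0(t))}\,dt,\qquad
\psi(\theta,L)=\sup_{\log(\tau/a)\le L}\Psi_\theta(\tau,a).
\]
The first supremum is over all stochastic bases and all admissible drifts. It suffices to prove that
\begin{equation}\label{goal}
\psi(\theta,L)\le6e^{C\theta^2L}\qquad\text{for all }\theta>0,\ L\ge1 .
\end{equation}

{\sc Step 1: two direct bounds.} By \eqref{mom} we have $\E\cosh(\theta\|z_0(t)\|_2)\le e^{\theta^2t/2}$. Since $N_a\le a^{-1/2}\|\cdot\|_2$, this gives
\begin{equation}\label{base}
\psi(\theta,1)\le2e^{2\theta^2}.
\end{equation}
By \eqref{BG} and \eqref{energy}, the average of $\E N_a(z_0)^2$ over $(0,\tau)$ is at most $C(1+\log(\tau/a))$. Using $e^x\le1+xe^x$ and Cauchy-Schwarz, we obtain
\begin{equation}\label{boot}
\psi(\theta,L)\le1+C_1\theta\sqrt L\,\psi(2\theta,L)^{1/2},\qquad L\ge1 .
\end{equation}

{\sc Step 2: factorization over scales.} Let $a\le\rho\le\tau$. For $t\ge\rho$ and $s\in[t-\rho,t-\rho/2]$, \eqref{split} and \eqref{smooth} give
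\[
N_a(z_0(t))\le C_0N_\rho(z_0(s))+N_a(z_s(t)).
\]
The first term on the right is $\mathcal F_s$-measurable. If we condition on an event in $\mathcal F_s$ and shift time by $s$, we obtain another stochastic basis with an admissible drift. Hence, almost surely,
\[
\frac1\rho\int_s^{s+\rho}\E\big[e^{\theta N_a(z_s(t))}\,\big|\,\mathcal F_s\big]dt\le\Psi_\theta(\rho,a).
\]
Averaging over $s$ and exchanging the integrals, we find
\begin{align*}
\frac1\tau\int_\rho^\tau\E\,e^{\theta N_a(z_0(t))}dt
&\le\frac1\tau\int_0^\tau\E\Big[e^{C_0\theta N_\rho(z_0(s))}\,\frac2\rho\int_s^{s+\rho}e^{\theta N_a(z_s(t))}dt\Big]ds\\
&\le2\Psi_{C_0\theta}(\tau,\rho)\Psi_\theta(\rho,a).
\end{align*}
The interval $(0,\rho)$ contributes at most $\Psi_\theta(\rho,a)$. Therefore
$\Psi_\theta(\tau,a)\le3\Psi_{C_0\theta}(\tau,\rho)\Psi_\theta(\rho,a)$.
We iterate on the second factor, in which $\theta$ is unchanged, and obtain
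\begin{equation}\label{sub}
\psi(\theta,nL)\le\big(3\psi(C_0\theta,L)\big)^n,\qquad n=1,2,\dots
\end{equation}

{\sc Step 3: induction.} Let $\kappa=4C_0^2$. We claim that, for a sufficiently small $\eps>0$,
\begin{equation}\label{claim}
\psi(\eps\kappa^{-n/2},\kappa^n)\le2\qquad\text{for all }n\ge0 .
\end{equation}
The case $n=0$ follows from \eqref{base} and \eqref{boot}. Assume \eqref{claim} for $n$ and put $\theta=\eps\kappa^{-(n+1)/2}$. Then $2C_0\theta=\eps\kappa^{-n/2}$, so \eqref{sub} gives $\psi(2\theta,\kappa^{n+1})\le6^\kappa$. Now \eqref{boot} yields
\[
\psi(\theta,\kappa^{n+1})\le1+C_1\eps\,6^{\kappa/2}.
\]
This is at most $2$ for a choice of $\eps$ that does not depend on $n$, which proves the claim.

{\sc Step 4: conclusion.} Suppose $C_0\theta\le\eps$, and take the largest $n$ with $C_0\theta\le\eps\kappa^{-n/2}$. Then $\kappa^{-n}\le C\theta^2$, and \eqref{sub} and \eqref{claim} give
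$\psi(\theta,L)\le6^{\lceil L\kappa^{-n}\rceil}\le6e^{C\theta^2L}$.
If $C_0\theta>\eps$, then \eqref{sub} and \eqref{base} give
$\psi(\theta,L)\le(6e^{2C_0^2\theta^2})^{\lceil L\rceil}\le e^{C\theta^2L}$.
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Suppose first that $\sigma$ is bounded. For $0<a<1$, \eqref{split} and \eqref{smooth} give
\[
\|z_0(t)\|_\infty\le C_0N_a(z_0(t-a))\mathbf 1_{t>a}+\|z_{(t-a)_+}(t)\|_\infty .
\]
By the two lemmas,
\begin{equation}\label{interp}
\big\|\,\|z_0\|_\infty\big\|_{\bar G}\le C\sqrt{\log(e/a)}\,\big(\|\sigma\|_2+\sqrt a\,\|\sigma\|_\infty\big).
\end{equation}
In general let $g=|\sigma|^*$ and write $\sigma=\sum_{n\geq0}\sigma\mathbf 1_{E_n}$, where
\[
E_0=\{|\sigma|\le g(a_1)\},\qquad E_n=\{g(a_n)<|\sigma|\le g(a_{n+1})\}\quad(n\ge1).
\]
Since $|E_n|\le a_n$, both $\|\sigma\mathbf 1_{E_n}\|_2$ and $\sqrt{a_{n+1}}\,\|\sigma\mathbf 1_{E_n}\|_\infty$ are at most $Q_n^{1/2}$. With the drift held fixed, $z_0$ is the sum of the solutions driven by these pieces. Apply \eqref{interp} to the $n$-th piece with $a=a_{n+1}$. The total is at most $C\sum_n2^{n/2}Q_n^{1/2}$, and this is at most $C[\sigma]$ by \eqref{disc}.
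\end{proof}

\begin{remark}[{\bf Noise in $L^2$}]
Repeat the proof of Theorem~\ref{thm:A} with Lemma~\ref{lem:crit} in place of Theorem~\ref{thm:reg}. This shows that $\|N_a(\om)\|_G\le C\|\sigma\|_2\sqrt{\log(e/a)}$ under every Kuksin measure, with no further assumption on the noise.
\end{remark}

\section{Modulus of continuity for the rearranged vorticity}\label{sec:holder}

Throughout this section $\om$ is a stationary $H^0$-valued solution of \eqref{DD}, normalized so that $\|\sigma\|_\infty=1$. We will use that the essential range of an $H^1$ function on a connected domain is an interval.

Fix an integer $n\ge5$ and put $\eps=1/n$. In this section constants may depend on $n$. Define
\[
\phi(x)=c_n\int_{-\infty}^x(1-y^2)_+^{n-1}dy,\qquad\Phi(x)=\int_{-\infty}^x\phi,
\]
where $c_n$ is chosen so that $\phi(1)=1$. Then $\phi(0)=1/2$, $\phi'\le C\phi^{1-\eps}$, and $\phi'\ge c$ on $[-1/2,1/2]$.

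For $0<a\le1/2$, $h>0$ and $v\in L^2$, let $m_{a,h}(v)$ be the smallest root $m$ of
\begin{equation}\label{root}
\int\phi\big((v-m)/h\big)\,dx=a .
\end{equation}
If $m<m'$ were two roots, then $v$ would omit the interval $(m-h,m'+h)$ and take values on both sides of it. So the root is unique when $v\in H^1$. By monotonicity in $m$, the map $m_{a,h}:L^2\to\mathbb R$ is then continuous at such $v$.

\begin{lemma}[{\bf Balance relation at a moving level}]\label{lem:bal}
At a fixed time, let $D_{a,h}$ be the integral of $|\nabla\om|^2$ over the set $\{|\om-m_{a,h}(\om)|\le h/2\}$. Then $\E D_{a,h}\le Ca^{1-\eps}$.
\end{lemma}

\begin{proof}
Consider
\[
F(v)=\min_{m\in\mathbb R}\Big\{am+h\int\Phi\big((v-m)/h\big)dx\Big\}.
\]
Functionals of this form are known in optimization as optimized certainty equivalents \cite{BT}. The minimum is attained at the roots of \eqref{root}, and $|F(v)-F(v')|\le\|v-v'\|_1$.

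Write $m(t)=m_{a,h}(\om(t))$. Apply \eqref{ito} to $\om-m(0)$ with the function $h\Phi(\cdot/h)$. The increment of $h\int\Phi((\om-m(0))/h)\,dx$ over $[0,t]$ is at least $F(\om(t))-F(\om(0))$, which has mean zero by stationarity. Hence
\[
\int_0^t\E\int\phi'\Big(\frac{\om(s)-m(0)}h\Big)\Big(|\nabla\om(s)|^2-\frac12\Big)dx\,ds\le0 .
\]
For $s\le1$, the pair $(\om(s),m(0))$ has the same law as $(\om(1),m(1-s))$. Since $\om(1)\in H^1$, we have $m(1-s)\to m(1)$ almost surely as $s\to0$. We divide by $t$ and let $t\to0$, using dominated convergence and $\E\|\nabla\om(1)\|_2^2<\infty$. At time $1$ this gives
\[
\E\int\phi'\Big(\frac{\om-m}h\Big)|\nabla\om|^2dx\le\frac12\E\int\phi'\Big(\frac{\om-m}h\Big)dx\le C\,\E\Big(\int\phi\Big(\frac{\om-m}h\Big)dx\Big)^{1-\eps}=Ca^{1-\eps}.
\]
The lower bound on $\phi'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Work at a fixed time and put $f=\om^*$ and $M=\|\om\|_\infty$. Define
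\[
\Sigma=\sum_{a,h}a^{-1+2\eps}\min(h,1/h)^\eps D_{a,h},
\]
where $a\le1/2$ and $h$ run over the integer powers of $2$. By Lemma~\ref{lem:bal} and Theorem~\ref{thm:A}, we have $\E(M+\Sigma)\le C$.

{\sc Step 1: covering the levels.} Fix $a$, and write $m_h=m_{a,h}(\om)$ and $I_h=[m_h-h/2,m_h+h/2]$. We have
\[
-M\le m_h\le f(a)+h,\qquad m_{2h}\le m_h+h .
\]
The first two inequalities follow by evaluating the integral in \eqref{root} at $m=-M$ and at $m=f(a)+h$. The third follows from $\phi((x-1)/2)\le\phi(x)$.

Thus $\min I_{2h}\le\max I_h$ and $\min I_h\le f(a)+h/2$, while $\max I_h\ge M$ once $h\ge4M$. Consequently, if $h_0\le h_1$ are dyadic and $h_1\ge4M$, then the intervals $I_h$ with dyadic $h\in[h_0,h_1]$ cover $[f(a)+h_0/2,M]$.

{\sc Step 2: increments of $f$.} Let $0<\delta\le y$ with $y+\delta\le1/2$, and put $J=f(y)-f(y+\delta)$. We claim that
\begin{equation}\label{incr}
J\le C\delta^{1/2-2\eps}(1+M+\Sigma).
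\end{equation}
We may assume $J>\sqrt\delta$. The set $E=\{f(y)-J/2<\om<f(y)\}$ has area at most $\delta$. For each level $\ell$ in this band, $y\le|\{\om>\ell\}|\le1/2$. The isoperimetric inequality and the coarea formula give
\[
cJ\sqrt y\le\int_E|\nabla\om|\,dx\le\Big(\delta\int_E|\nabla\om|^2dx\Big)^{1/2}.
\]
Choose dyadic numbers $a\le1/2$, $h_0$ and $h_1$ with
\[
y+\delta\le a\le4y,\qquad\sqrt\delta/2<h_0\le\sqrt\delta,\qquad4M+1\le h_1<8M+2 .
\]
On $E$ we have $\om>f(a)+h_0/2$, so Step 1 yields
\[
\int_E|\nabla\om|^2dx\le\sum_{h_0\le h\le h_1}D_{a,h}\le Cy^{1-2\eps}\delta^{-\eps/2}(1+M)^\eps\,\Sigma .
\]
Since $y\ge\delta$, we obtain $J^2\le C\delta^{1-5\eps/2}(1+M)\Sigma$, and \eqref{incr} follows.

{\sc Step 3: conclusion.} If $\delta>y$, we sum \eqref{incr} over the intervals $[2^{-j-1}(y+\delta),2^{-j}(y+\delta)]$, $j\geq0$, and obtain the same bound. Applying the argument to $-\om$ handles the interval $[1/2,1]$. Since $n$ is arbitrary, \eqref{B} holds on $\MM(\sigma)$.

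The map $\om\mapsto\om^*$ is a contraction from $L^2(\TT)$ to $L^2(0,1)$. Hence $\|\om^*\|_{C^\alpha}$ is lower semicontinuous on $H^0$, and \eqref{B} extends to $\overline\MM(\sigma)$. If $\mu_{\nu_j}\rightharpoonup\mu_0$, the laws of $\om^*$ converge on $L^2(0,1)$ and are tight on $C[0,1]$ by \eqref{B}. They therefore converge on $C[0,1]$. The moments of $\|\om\|_\infty$ converge by \eqref{A}.
\end{proof}

\section{Optimality in the class of divergence-free drifts}\label{sec:sharp}

In this section $W$ is two-sided, and each drift is smooth in $x$ and jointly stationary with the increments of $W$. By \eqref{nash}, the limit $\om(t)=\lim_{s\to-\infty}z_s(t)$ exists and is a stationary solution. Its law belongs to $\MM(\sigma)$.

\subsection{Drifts correlated with the noise}
Fix $R\le1$ such that the disc $B_{2R}$ embeds in $\TT$. We use polar coordinates $(r,\vartheta)$ on this disc, and a bar denotes the average over $\vartheta$.

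\begin{lemma}\label{lem:lower}
Let $\sigma\in H^0$ be a one-component noise with $\bar\sigma=0$ on $B_R$. Then
\[
M:=\sup_{\mu\in\MM(\sigma)}\int\|\om\|_\infty\,d\mu\ \ge\ \frac13\int_0^R\big(\overline{\sigma^2}\big)^{1/2}dr .
\]
\end{lemma}

\begin{proof}
Assume $M<\infty$. Let $w\in C_c^\infty(B_R\setminus\{0\})$ satisfy $\bar w=0$. Solving $\partial_\vartheta\chi=-rw$, we obtain a smooth field $X=\nabla^\perp\chi$ with radial component $w$, supported in an annulus. Let $Y$ be a smooth divergence-free field equal to $\partial_\vartheta$ on $B_R$. We write $X\varphi=X\cdot\nabla\varphi$, and similarly for $Y$. Take the drift
\[
b=KY+\eps^{-1}\xi(t)X,\qquad d\xi=-\eps^{-1}\xi\,dt+dW,
\]
where $\xi$ is stationary and $W$ is the Brownian motion that drives \eqref{DD}. We identify the limit $\eps\to0$ by the perturbed test function method \cite{PSV}.

Put $\mathcal L=\Delta+KY$ and $E_j(\varphi)=\E[\xi^j\langle\om,\varphi\rangle]$ for smooth $\varphi$. Since $\xi$ is Gaussian with variance $\eps/2$, Lemma~\ref{lem:mom} gives $E_j(\varphi)=O(\eps^{j/2})$. It\^o's formula for $\xi^j\langle\om,\varphi\rangle$, $j=0,1,2$, and stationarity give
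\begin{align*}
E_0(\mathcal L\varphi)+\eps^{-1}E_1(X\varphi)&=0,\\
-\eps^{-1}E_1(\varphi)+E_1(\mathcal L\varphi)+\eps^{-1}E_2(X\varphi)+\langle\sigma,\varphi\rangle&=0,\\
E_0(\varphi)-2\eps^{-1}E_2(\varphi)+E_2(\mathcal L\varphi)+\eps^{-1}E_3(X\varphi)&=0 .
\end{align*}
Using the second identity for $X\varphi$ and the third for $X^2\varphi$, we find for fixed $K$ and $\varphi$ that
\[
\big\langle\E\om,\ \Delta\varphi+KY\varphi+\tfrac12X^2\varphi\big\rangle+\langle\sigma,X\varphi\rangle=O(\sqrt\eps).
\]
Now $\|\E\om\|_\infty\le M$. We take weak-$*$ limits along subsequences, first as $\eps\to0$ and then as $K\to\infty$. The limit $m$ satisfies $\|m\|_\infty\le M$ and $\langle m,Y\varphi\rangle=0$ for all $\varphi$, so $m$ is radial in $B_R$. For radial $\varphi\in C_c^\infty(B_R)$ we have $Y\varphi=0$, and hence
\[
\big\langle m,\Delta\varphi+\tfrac12X^2\varphi\big\rangle+\langle\sigma,w\varphi'\rangle=0 .
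\]
The angular average of $\Delta\varphi+\frac12X^2\varphi$ is $r^{-1}(rp\varphi')'$, where $p=1+\frac12\overline{w^2}$. Choose $\varphi$ with $rp\varphi'=\zeta$, where $\zeta\in C_c^\infty(0,R)$ equals $1$ on the support of $w$ and has total variation $2$. Then
\[
\int_0^R\frac{\overline{\sigma w}}{1+\frac12\overline{w^2}}\,dr=-\int_0^Rm\,\zeta'\,dr\le2M .
\]
By approximation, the bound by $2M$ holds for every $w\in L^2$ with $\bar w=0$ that is supported in a compact annulus in $B_R\setminus\{0\}$. On such an annulus take $w=\sigma(\overline{\sigma^2})^{-1/2}$, with $w=0$ where $\overline{\sigma^2}=0$. Letting the annulus exhaust $B_R$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
For $n\ge0$ put $g_n(t)=g(a_{n+2}+t)$ if $0<t<a_{n+1}-a_{n+2}$, and $g_n(t)=0$ otherwise. On the annulus $R\sqrt{a_{n+1}}<r<R\sqrt{a_n}$ define
\[
\sigma(r,\vartheta)=\operatorname{sgn}(\vartheta)\,g_n\big(2^nr^2|\vartheta|/R^2\big),\qquad|\vartheta|<\pi,
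\]
and set $\sigma=0$ outside $B_R$. Then $\sigma$ vanishes for $|\vartheta|\ge1$, and $\bar\sigma=0$.

The integral of $dr/r$ over the $n$-th annulus is $2^{n-1}$. So for $\lambda>0$, the part of $\{|\sigma|>\lambda\}$ in this annulus has area $R^2|\{g_n>\lambda\}|$. Summing over $n$ shows that $|\sigma|^*\le g$. On the same annulus $\overline{\sigma^2}=R^2q_{n+1}/(\pi2^nr^2)$. Hence, by \eqref{disc},
\[
\int_0^R\big(\overline{\sigma^2}\big)^{1/2}dr=\frac R{2\sqrt\pi}\sum_{n\ge0}2^{n/2}q_{n+1}^{1/2}\ge c[g].
\]
Lemma~\ref{lem:lower} completes the proof.
\end{proof}

\subsection{Time-periodic drifts and discontinuous limits}
Let $\mathcal G$ be a $\sigma$-algebra of Lebesgue measurable subsets of $\TT$, and let $\Pi$ be the conditional expectation onto $\mathcal G$. Put $V=H^1\cap\Pi H^0$, and let $P$ be the orthogonal projection of $H^0$ onto the closure $\overline V$. Let $A$ be the self-adjoint operator on $\overline V$ associated with the form $\|\nabla v\|_2^2$, $v\in V$.

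We use Kato's product formula \cite{Ka}, in the case where one factor is a projection. It states that $(e^{t\Delta/n}\Pi)^n\to e^{-tA}P$ strongly on $H^0$ for each $t>0$. The powers of the positive contraction $\Pi e^{\delta\Delta}\Pi$ decrease, and the limit is continuous in $t$. It follows that, along the sequence $\delta=1/m!$,
\begin{equation}\label{kato}
\Pi(e^{\delta\Delta}\Pi)^n\to e^{-tA}P\quad\text{strongly whenever }n\delta\to t>0 .
\end{equation}

\begin{proposition}[{\bf Gaussian limits}]\label{prop:G}
The law of $\om_{\mathcal G}=\int_{-\infty}^0e^{sA}P\sigma\,dW_s$ belongs to $\overline\MM(\sigma)$, and $\om_{\mathcal G}\in V$ almost surely.
\end{proposition}

\begin{proof}
The second assertion holds because $\E\|A^{1/2}\om_{\mathcal G}\|_2^2=\frac12\sum_k\|P\sigma_k\|_2^2$.

{\sc Step 1: approximating $\Pi$ by flows.} There are smooth divergence-free fields $v_j(t,x)$, compactly supported in $0<t<1$, whose time-one transport operators $U_j$ converge weakly to $\Pi$. This is a known approximation (see \cite{BG}), and we recall the construction.

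Cut $\TT$ into $j^2$ congruent parallelograms $Q_i$. The matrix $j^2\langle\Pi\mathbf 1_{Q_i},\mathbf 1_{Q_l}\rangle$ is doubly stochastic, so it is a convex combination of permutation matrices. Subdivide the $Q_i$ into sufficiently small congruent cells. We then find a permutation of the cells which moves the area $\langle\Pi\mathbf 1_{Q_i},\mathbf 1_{Q_l}\rangle$ from $Q_i$ to $Q_l$, up to an arbitrarily small error.

This permutation is a product of transpositions of adjacent cells. Each transposition is realized by a smooth Hamiltonian flow, up to a set of arbitrarily small area. Indeed, take a smooth, strictly convex, centrally symmetric domain that nearly fills the union of the two cells. The Hamiltonian flow of its squared gauge has the same period on all orbits, and after half a period it is the point reflection that exchanges the cells. It remains to make the Hamiltonian constant near the center and near the boundary.

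We may thus arrange that $|\langle(U_j-\Pi)\mathbf 1_{Q_i},\mathbf 1_{Q_l}\rangle|\le j^{-5}$ for all $i,l$. Testing against continuous functions gives $U_j\rightharpoonup\Pi$.

{\sc Step 2: the drift.} For $\eps<\delta$, let $b$ be the $\delta$-periodic drift equal to $\eps^{-1}v_j(t/\eps,x)$ on $[0,\delta)$, and let $S$ be its propagator. Up to a change of time, $S(\eps,0)$ is the time-one propagator of $\partial_t+v_j\cdot\nabla-\eps\Delta$. So it converges strongly to $U_j$ as $\eps\to0$. For $s,t\notin\delta\mathbb Z$ with $t-s>2\delta$, it follows that
\[
S(t,s)\to e^{\tau_1\Delta}U_j(e^{\delta\Delta}U_j)^ne^{\tau_2\Delta}\quad\text{strongly},
\]
where $0<\tau_1,\tau_2<\delta$ and $|n\delta-(t-s)|\le2\delta$. Since $e^{\tau\Delta}$ is compact for $\tau>0$, we have $e^{\tau\Delta}U_j\to e^{\tau\Delta}\Pi$ strongly as $j\to\infty$. Finally we let $\delta\to0$ and use \eqref{kato}.

To make the drift stationary, replace it by $b(t+\delta\Theta)$, where $\Theta$ is uniform on $(0,1)$ and independent of $W$. By the It\^o isometry, the stationary solution satisfies
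\[
\E\|\om(0)-\om_{\mathcal G}\|_2^2=\sum_k\int_0^1\int_{-\infty}^0\big\|\big(S(\delta\theta,\delta\theta+s)-e^{sA}P\big)\sigma_k\big\|_2^2\,ds\,d\theta .
\]
The integrand is at most $4e^{cs}\|\sigma_k\|_2^2$. By dominated convergence, the right side tends to zero when $\eps\to0$, $j\to\infty$ and $\delta\to0$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Let $x_0$ be a Lebesgue point of some $\sigma_k$ with $\sigma_k(x_0)\ne0$. Let $\mathcal G$ be generated by the measurable subsets of the disc $B$ with center $x_0$ and small radius $r$. Let $\varphi\in V$ be a standard bump rescaled to $B$, minus its mean. Then
\[
\E\|\om_{\mathcal G}\|_2^2\ge\frac12\langle A^{-1}P\sigma_k,P\sigma_k\rangle\ge\frac{\langle\sigma_k,\varphi\rangle^2}{2\|\nabla\varphi\|_2^2}\ge c_\sigma r^4 .
\]
The moments of a Gaussian vector are comparable, so $\E\|\om_{\mathcal G}\|_2\ge c_\sigma r^2$.

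On the other hand, $\om_{\mathcal G}$ equals a constant $\ell$ outside $B$. Hence $\om_{\mathcal G}^*=\ell$ on $(|B|,1-|B|)$, and
\[
\|\om_{\mathcal G}\|_2\le\|\om_{\mathcal G}-\ell\|_2\le|B|^{1/2+\alpha}\|\om_{\mathcal G}^*\|_{C^\alpha}.
\]
Thus $\E\|\om_{\mathcal G}^*\|_{C^\alpha}\ge c_\sigma r^{1-2\alpha}$, which is unbounded as $r\to0$. By lower semicontinuity, the suprema over $\MM(\sigma)$ and $\overline\MM(\sigma)$ agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(iii)]
Fix $k$ with $\sigma_k\ne0$. Let $h_0$ be a small multiple of a Fourier mode not orthogonal to $\sigma_k$, so that $\langle\sigma_k,\sin h_0\rangle\ne0$. Let $h_1\ge0$ be an $H^1$ function which is essentially unbounded on every disc. For example, sum a dense family of translates of a truncation of $\log\log(1/|x|)$, with weights $2^{-j}$.

Since $\nabla h_0\ne0$ almost everywhere, the sets $\{\nabla h_0+\eta\nabla h_1=0\}$, $\eta>0$, are disjoint up to null sets. So all but countably many of them are null. Recall that the gradient of an $H^1$ function vanishes almost everywhere on the preimage of a null set. We can therefore choose a small $\eta$ such that
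\[
h=\sin(h_0+\eta h_1)\in H^1
\]
satisfies $\langle\sigma_k,h\rangle\ne0$ and $\nabla h\ne0$ almost everywhere. Its essential range on every disc is $[-1,1]$.

We claim that, for every disc $B$, the image under $h$ of the area measure on $B$ is equivalent to Lebesgue measure on $(-1,1)$. It is absolutely continuous because $\nabla h\ne0$ almost everywhere. Conversely, suppose that $E\subset(-1,1)$ has positive measure and $|B\cap h^{-1}(E)|=0$. Put $\Gamma(t)=|E\cap(-1,t)|$. Then $\Gamma(h)$ has zero gradient on $B$, so it is constant there. This is impossible, since $h$ has essential range $[-1,1]$ on $B$.

Now let $\mathcal G$ be generated by $h$. Almost surely $\om_{\mathcal G}=F(h)$ for some Borel function $F$. By the claim, $\om_{\mathcal G}$ has the same essential range on every disc. Moreover, $\langle\om_{\mathcal G},h\rangle$ is Gaussian with variance at least
\[
\int_0^\infty\langle e^{-tA}P\sigma_k,h\rangle^2dt .
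\]
This is positive, because the integrand is continuous and equals $\langle\sigma_k,h\rangle^2$ at $t=0$. Hence $\om_{\mathcal G}\ne0$ almost surely. Since it has mean zero, it is nonconstant. Proposition~\ref{prop:G} completes the proof.
\end{proof}

\begin{remark}[{\bf Smooth velocities}]
The drifts $b_n$ that produce the limit in part (iii) are smooth and periodic in time. If $\nu_n\to0$ fast enough, the velocities $\nu_nb_n(\nu_nt,x)$ tend to zero with all their derivatives. The discontinuous measure is therefore an inviscid limit in the original scaling \eqref{NS}, with these velocities in place of $u$. A proof of the continuity conjecture must use more about $u$ than incompressibility, stationarity and regularity.
\end{remark}

\end{document}
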